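\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sn}{S^{n-1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Superexponential convergence of Schwarz symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate at which successive Schwarz symmetrals approach a ball is studied. For $1\le i\le n-2$, an explicit sequence of $i$-dimensional subspaces of $\R^n$ is found along which the $m$th symmetral of every compact set of positive volume is eventually within $m^{-cm}$ of a ball. For symmetrization about lines, it is proved that $N$ steps bring any convex body within $\binom{n+N}{N}^{-cN}$ of a ball, where $c$ is an absolute constant and $N$ exceeds an absolute constant. Apart from the value of $c$, this is optimal both for fixed $n$ and large $N$ and for fixed $N$ and large $n$. In particular, the number of steps needed for accuracy $\ee$ has exact order $\log(1/\ee)/(n\log\log(1/\ee))$ as $\ee\to0$. The results for convex bodies also hold for Minkowski-Blaschke symmetrization.
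\end{abstract}
\maketitle

\section{Introduction}

In 1884, H.~A.~Schwarz proved the isoperimetric inequality in $\R^3$ by first replacing a solid with a solid of revolution having the same cross-sectional areas perpendicular to a given line. The construction makes sense in $\R^n$ with any subspace of dimension $i\in\{1,\dots,n-2\}$ in place of the line, and $i=n-1$ gives Steiner symmetrization. (See Section~\ref{prelim} for definitions.) Much of its usefulness comes from the fact that repeated symmetrization can turn a set into a ball. Tonelli \cite{Ton} showed that in $\R^3$ it is enough to alternate between two orthogonal axes. For general $n$ and $i$, Bianchi, Gardner, and Gronchi \cite{BGG} found explicit \emph{universal} sequences of subspaces, along which the symmetrals of every compact set converge to a ball. Their results are qualitative, and they proposed finding rates of convergence in this generality.

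For hyperplanes, the question has a long history. Following Bourgain, Lindenstrauss, and Milman \cite{BLM}, Klartag and Milman \cite{KM} showed that $3n$ Steiner symmetrizations bring any convex body within a constant factor of a ball. Klartag \cite{Kla} proved that accuracy $\ee$ can be reached with $Cn\log(1/\ee)$ Minkowski symmetrizations or $Cn^4\log^2(1/\ee)$ Steiner symmetrizations. He also observed that for Minkowski symmetrization the order $\log(1/\ee)$ cannot be improved. Rates for random hyperplanes are given in \cite{BF,CD}, and arbitrary sequences are treated, without rates, in \cite{Uli}. Less is known about Schwarz symmetrization. The closest work is that of Tsolomitis \cite{Tso}, who showed that few steps bring a convex body near a ball when the sections being symmetrized have high dimension. We know of no earlier result giving the optimal dependence on $\ee$.

It turns out that Schwarz symmetrization can converge faster than any exponential. If $K$ is compact and has the volume of a ball of radius $r>0$, let $\Delta(K)$ be the infimum of those $\ee\ge0$ for which
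$$\{x:|x|^2\le(1-\ee)r^2\}\subset K\subset\{x:|x|^2\le(1+\ee)r^2\}.$$
For convex bodies near a ball centered at the origin, this is comparable to the relative Hausdorff distance. In Theorem~\ref{universal}, we construct for every $n$ and $i$ a single sequence of subspaces along which the symmetrals $K_m$ of any such $K$ eventually satisfy
$$\Delta(K_m)\le m^{-cm}.$$
When $i=1$, any $c<(n-2)/2$ is allowed.

For the classical case $i=1$, we also examine the role of the dimension. Let $\Delta_N(n)$ be the supremum, over convex bodies $K$ in $\R^n$, of the least value of $\Delta$ obtainable from $K$ by $N$ Schwarz symmetrizations about lines through the origin. Theorems~\ref{upper} and~\ref{lower} provide absolute constants $c,C>0$ such that
$$\binom{n+N}{N}^{-CN}\le\Delta_N(n)\le\binom{n+N}{N}^{-cN}.$$
The upper bound holds for all $n\ge3$ and $N\ge C$. The lower bound holds when either of $n$ and $N$ is sufficiently large in terms of the other. Consequently, the number of steps needed for accuracy $\ee$ has exact order
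$$\frac{\log(1/\ee)}{n\log\log(1/\ee)}$$
as $\ee\to0$, while for accuracy $n^{-A}$ it has exact order $\sqrt A$ as $n\to\infty$ (Corollary~\ref{number}). Three steps already give accuracy $C/n$ (Lemma~\ref{three}). We do not obtain lower bounds for $i\ge2$, or in the intermediate range of $n$ and $N$; see Section~\ref{problems}.

The mechanism is as follows. Near a ball, Schwarz symmetrization is approximated by an averaging operator on the sphere. Suitably chosen angles annihilate all spherical harmonics of low degree, after which a bounded number of steps gains a power of the lowest surviving degree. The main difficulty is that the approximation needs regularity, which a compact set does not have. We show in Section~\ref{regular} that $2i+1$ symmetrizations create the necessary H\"older regularity, up to a negligible error. The process can then be restarted repeatedly, as in Newton's method.

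Our use of spherical harmonics follows Klartag \cite{Kla}. Annihilating representations by means of zeros of zonal functions is the idea behind the exact designs of Bannai, Nakata, Okuda, and Zhao \cite{BNOZ}. For the lower bound, we must show that one angle cannot nearly annihilate many degrees, and for this we adapt Jarn\'ik's argument \cite{Jar} on lattice points on convex curves. Lattice points were applied to exact common zeros of Legendre polynomials by Mangoubi and Weller Kadets \cite{MW}; see \cite{Den} for more on that problem.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge3$, $1\le i\le n-2$, $d=n-i$, and $\lambda=(n-2)/2$. We write $|x|$ for the Euclidean norm, $o$ for the origin, $B$ for the unit ball, and $\kappa_n$ for its volume. Hausdorff measure is denoted by $\cH^k$, the set of $i$-dimensional subspaces by $\cG(n,i)$, and $\max\{t,0\}$ by $t_+$. A \emph{convex body} is a compact convex set with interior points. The letters $c,C$ stand for positive absolute constants, which may change from line to line, unless a dependence is indicated.

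Let $H\in\cG(n,i)$ and let $K$ be compact. The \emph{Schwarz symmetral} $S_HK$ results from replacing each nonempty section $K\cap(y+H^\perp)$, $y\in H$, by the closed $d$-dimensional ball in $y+H^\perp$ with center $y$ and the same measure. The map $S_H$ preserves compactness, convexity, volume, and inclusion. It commutes with dilations, fixes balls centered at $o$, and is continuous on convex bodies; see \cite[Section~4]{BGG}. Hence $\Delta(S_HK)\le\Delta(K)$, and we may normalize volumes. If $\cH^n(K)=\kappa_n$, comparison of volumes gives
\begin{equation}\label{volume}
\{|x|^2\le a-\delta\}\subset K\subset\{|x|^2\le a+\delta\}\quad\Rightarrow\quad\Delta(K)\le2\delta.
\end{equation}

For $f\in C(\Sn)$, let $P_Hf$ be the average of $f$ over the group of orthogonal maps fixing $H$ pointwise. The operator $P_H$ preserves the mean $\bar f$ and each space of spherical harmonics. It increases neither $\|f\|_\infty$ nor the H\"older seminorm $[f]_\alpha=\sup|f(v)-f(w)|/|v-w|^\alpha$. The \emph{Minkowski-Blaschke symmetral} of a convex body with support function $h$ is the body with support function $P_Hh$.

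A \emph{block} is a finite sequence $\cL=(H_1,\dots,H_m)$ in $\cG(n,i)$. We put $S_\cL=S_{H_m}\cdots S_{H_1}$ and $P_\cL=P_{H_m}\cdots P_{H_1}$, and let $\gamma(\cL)$ be the norm of $P_\cL$ on the continuous functions with mean zero. A line is identified with a unit vector spanning it.

Let
$$b_k=\binom{n+k}{k}=\prod_{j=1}^k\Big(1+\frac nj\Big).$$
Then $b_k\ge\max\{n,k\}$ for $k\ge1$, and $b_k^{1/k}$ decreases with $k$. Let $G_k$ be the Gegenbauer polynomial of degree $k$ and index $\lambda$, normalized by $G_k(1)=1$. We use the following standard facts \cite{Gro,Sze}, where $\|\cdot\|_2$ refers to the uniform probability measure. The spherical harmonics $Y$ of degree $k$ form a space of dimension $D_k\le b_k$, and $\|Y\|_\infty\le D_k^{1/2}\|Y\|_2$. The harmonic $v\mapsto G_k(u\cdot v)$ has supremum norm $1$ and $L^2$ norm $D_k^{-1/2}$. Moreover, $P_uY(v)=Y(u)G_k(u\cdot v)$, so that
\begin{equation}\label{product}
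P_{u_m}\cdots P_{u_0}Y(v)=Y(u_0)\,G_k(u_m\cdot v)\prod_{j=1}^mG_k(u_{j-1}\cdot u_j).
\end{equation}
Finally, $G_k(0)=0$ for odd $k$, and
\begin{equation}\label{zero}
a_l:=|G_{2l}(0)|=\prod_{j=1}^l\Big(1+\frac{n-2}{2j-1}\Big)^{-1}\le b_l^{-1/6}.
\end{equation}
The inequality holds because $(n-2)/(2j-1)\ge n/(6j)$. For fixed $n$, $a_l$ has order $l^{-\lambda}$.

We need one qualitative result, a combination of \cite[Corollary~6.8 and Theorem~7.3]{BGG}.

\begin{prop}\label{qual}
Let $(H_m)$ be a sequence in $\cG(n,i)$. Suppose that along each tail of $(H_m)$, the Minkowski-Blaschke symmetrals of every convex body converge to a ball centered at $o$. If $K$ is compact and $\cH^n(K)=\kappa_n$, then $S_{H_m}\cdots S_{H_1}K\to B$ in the Hausdorff metric.
\end{prop}

The limiting radius is $1$ because $S_H$ preserves $\cH^n(K)$ and does not increase $\cH^n(K+\delta B)$; see the proof of \cite[Theorem~7.1]{BGG}.

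\section{Linearization at the ball}

For $g\in C(\Sn)$, let $B[g]=\{tv:v\in\Sn,\ t\ge0,\ t^2\le1+g(v)\}$. We write $K\approx_\delta g$ if $B[g-\delta]\subset K\subset B[g+\delta]$.

\begin{lem}\label{linear}
Let $0<\ee\le n^{-2}/2$, $0<\alpha\le1$, $\|g\|_\infty\le\ee$, and $[g]_\alpha\le\Lambda$. Put $\beta=C(n\ee^{3/2}+\Lambda\ee^{\alpha/4})$. If $K\approx_\delta g$, if $\cL$ is a block of length $m$, and if $\delta+m\beta\le\ee$, then $S_\cL K\approx_{\delta+m\beta}P_\cL g$.
\end{lem}

\begin{proof}
It suffices to prove that $S_HB[g]\approx_\beta P_Hg$ whenever $\ee\le n^{-2}$. The lemma then follows by applying this, with $2\ee$ in place of $\ee$, to the functions $P_{H_j}\cdots P_{H_1}g\pm(\delta+j\beta)$.

The sets $B[g]$, $S_HB[g]$, and $B[P_Hg]$ differ from $B$ only within the shell $\Sigma=\{x:\big||x|^2-1\big|\le\ee\}$. Fix $y\in H$ with $\rho=1-|y|^2\ge-\ee$. It is enough to find a number $a$ with two properties:
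\begin{itemize}
\item $|P_Hg(x/|x|)-a|\le\beta/2$ for $x\in\Sigma\cap(y+H^\perp)$;
\item the section of $S_HB[g]$ by $y+H^\perp$ lies between those of the balls $\{|x|^2\le1+a\pm\beta/2\}$.
\end{itemize}

If $\rho<\sqrt\ee$, take $a=g(y/|y|)=P_Hg(y/|y|)$. For $x\in\Sigma\cap(y+H^\perp)$, the point $x/|x|$ is within $C\ee^{1/4}$ of $y/|y|$. Thus the first property holds, and the second holds for $B[g]$ and hence for its symmetral.

Suppose that $\rho\ge\sqrt\ee$. For unit vectors $\omega\in H^\perp$, put $v_\omega=y+\sqrt\rho\,\omega$, and let $a=P_Hg(v_\omega)$ be the mean of $g(v_\omega)$. If $x=y+t\omega\in\Sigma$ with $t\ge0$, then $|t-\sqrt\rho|\le\ee/\sqrt\rho$, so $x/|x|$ is within $2\ee^{3/4}$ of $v_\omega$. This gives the first property. It also shows that the section of $B[g]$ lies between the sets $\{y+t\omega:t^2\le X^\pm(\omega)\}$, where $X^\pm(\omega)$ is $\rho+g(v_\omega)\pm2\Lambda\ee^{\alpha/4}$ truncated to $[\rho-\ee,\rho+\ee]$.

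The squared radii of the symmetrals of these two sets are the power means of order $d/2$ of $X^\pm$. Since $d\ee/\rho\le1$, Taylor's formula shows that they differ from the arithmetic means by at most $Cd\ee^2/\rho\le Cn\ee^{3/2}$. The second property follows.
\end{proof}

\section{Regularization by finitely many symmetrizations}\label{regular}

Let $e_1,\dots,e_n$ be the standard basis, with indices read modulo $n$. Define
$$E_j=\operatorname{lin}\{e_{j+1},\dots,e_{j+i}\},\qquad\cR=(E_0,\dots,E_{2i}),\qquad\alpha=4^{-i-1}.$$
From now on, $\alpha$ always has this value.

\begin{lem}\label{reg}
There is an $A=C_in^2$ such that the following statements hold.

{\rm(i)} If $f\in C(\Sn)$, then $[P_\cR f]_\alpha\le A\|f\|_\infty$.

{\rm(ii)} If $K$ is compact, $\cH^n(K)=\kappa_n$, and $\ee=\Delta(K)\le1/4$, then there is a $g$ with $\|g\|_\infty\le\ee$, $[g]_\alpha\le A\ee$, and $S_\cR K\approx_{2A\ee^{1+\alpha}}g$.
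\end{lem}

\begin{proof}
In passing from $E_{j-1}$ to $E_j$, we let $e_{j+i}$ take the place of $e_j$ in the ordered basis. This gives coordinates $z\in\R^i$ on each $E_j$, and step $j$ affects the coordinate whose position is congruent to $j$ modulo $i$. When considering step $j$, we write $z^y$ for $z$ with this coordinate replaced by $y$. Put $\rho(z)=1-|z|^2$ and $\mu=(d-1)/2$. Let $\xi$ be a random variable on $(-1,1)$ with density proportional to $(1-\xi^2)^{\mu-1}$, that is, a coordinate of a uniform point on $S^{d-1}$.

In both cases we shall construct Borel functions $q_0,\dots,q_{2i}:\R^i\to[-\ee,\ee]$ such that
\begin{equation}\label{T1}
\big|q_j(z)-\E q_{j-1}\big(z^{\xi\sqrt{\rho(z)}}\big)\big|\le Cn^2\ee\big(\eta/\rho(z)\big)^{1/2}\quad\text{if }\rho(z)>0,
\end{equation}
and, for all $z$,
\begin{equation}\label{T2}
\inf_{y^2\le\rho(z)_++\eta}q_{j-1}(z^y)\le q_j(z)\le\sup_{y^2\le\rho(z)_++\eta}q_{j-1}(z^y).
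\end{equation}

For (i), take $\ee=\|f\|_\infty$ and $\eta=0$. Let $q_0$ represent $P_{E_0}f$ in coordinates, extended by zero for $|z|>1$, and put $q_j(z)=\E q_{j-1}(z^{\xi\sqrt{\rho(z)_+}})$. Then $q_j$ represents $P_{E_j}\cdots P_{E_0}f$, and \eqref{T1} and \eqref{T2} are clear.

For (ii), take $\eta=\ee$ and let $K_j=S_{E_j}\cdots S_{E_0}K$. If the section of $K_j$ over $z$ is nonempty, let its squared radius be $\rho(z)+q_j(z)$. Otherwise, put $q_0(z)=-\ee$ and $q_j(z)=q_{j-1}(z^0)$ for $j\ge1$. By induction, $|q_j|\le\ee$ and
$$K_j=\{x:|x|^2\le1+q_j(z(x))\},$$
where $z(x)$ lists the $E_j$-coordinates of $x$. Indeed, the section of $K_{j-1}$ that is symmetrized over $z$ at step $j$ is
$$\{(y,w)\in\R\times\R^{d-1}:y^2+|w|^2\le\rho(z)+q_{j-1}(z^y)\}.$$
Comparing this set with concentric balls gives \eqref{T2}, and computing its measure gives
\begin{equation}\label{exact}
\int\big(\rho(z)-y^2+q_{j-1}(z^y)\big)_+^\mu\,dy=\int\big(\rho(z)-y^2+q_j(z)\big)_+^\mu\,dy.
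\end{equation}
To prove \eqref{T1}, we may assume that $\tau=\ee/\rho(z)\le\min\{1/4,1/\mu\}$. For any measurable $p$ with $|p|\le\tau$, we have
$$\int\Big|(1-t^2+p(t))_+^\mu-(1-t^2)_+^\mu-\mu p(t)(1-t^2)_+^{\mu-1}\Big|\,dt\le C\mu^2\tau^{3/2},$$
where the last term vanishes for $|t|\ge1$. In fact, where $1-t^2\ge2\tau$, Taylor's formula bounds the integrand by $C\mu^2\tau^2(1-t^2)^{-3/2}$. Elsewhere, each of the three terms has integral at most $C\mu\tau^{3/2}$. Substituting $y=t\sqrt{\rho(z)}$ in \eqref{exact} and applying this estimate to both sides yields \eqref{T1}.

We now treat the two cases together. If $0<\tau\le1$, the total variation distance between the laws of $\xi$ and $\xi\sqrt{1+\tau}$ is at most $Cn\sqrt\tau$. For $\mu\ge1$, this holds because the second density is at least $(1+\tau)^{1/2-\mu}$ times the first. For $\mu=1/2$, the distance is the probability that $\xi^2>1/(1+\tau)$. Write $\sigma=|z-z'|+\eta$. Since $\rho_+$ is $2$-Lipschitz, \eqref{T1} implies that if $\rho(z)>0$ and $y=\xi\sqrt{\rho(z)}$, then
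\begin{equation}\label{step}
|q_j(z)-q_j(z')|\le\E\big|q_{j-1}(z^y)-q_{j-1}(z'^{\,y})\big|+Cn^2\ee\big(\sigma/\rho(z)\big)^{1/2}.
\end{equation}
(This is trivial when $\sigma\ge\rho(z)/4$.) Note also that $\E(1-\xi^2)^{-1/4}\le C$.

We claim first that if $0\le j\le i$, $\rho(z)>0$, and $z,z'$ agree in coordinates $j+1,\dots,i$, then
\begin{equation}\label{sweep1}
|q_j(z)-q_j(z')|\le C_in^2\ee\big(\sigma/\rho(z)\big)^{1/4}.
\end{equation}
This is trivial if $j=0$ or $\sigma\ge\rho(z)$. Otherwise it follows by induction from \eqref{step}, because $z^y$ and $z'^{\,y}$ agree in coordinates $j,\dots,i$ and $\rho(z^y)\ge(1-\xi^2)\rho(z)$.

The next $i$ steps remove the singularity at $\rho=0$. Let $\rho_j(z)=1-z_{j+1}^2-\dots-z_i^2$. We claim that if $0\le j\le i$ and $\rho_j(z)>0$, then for all $z'$,
\begin{equation}\label{sweep2}
|q_{i+j}(z)-q_{i+j}(z')|\le C_in^2\ee\big(\sigma^{4^{-j}}/\rho_j(z)\big)^{1/4}.
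\end{equation}
The case $j=0$ is \eqref{sweep1} with $j=i$. For the inductive step, we may assume that $0<\sigma\le1$.

If $\rho(z)\ge\sqrt\sigma$, apply \eqref{step}. Its last term is at most $Cn^2\ee\sigma^{1/4}$, and
$$\rho_{j-1}(z^y)=\rho_j(z)-y^2\ge(1-\xi^2)\rho_j(z).$$
If $\rho(z)<\sqrt\sigma$, then \eqref{T2} places both $q_{i+j}(z)$ and $q_{i+j}(z')$ between the extreme values of $q_{i+j-1}$ on the ball with center $z^0$ and radius $3\sigma^{1/4}$. Now apply the inductive hypothesis at $z^0$, where $\rho_{j-1}(z^0)=\rho_j(z)$. This proves \eqref{sweep2}.

Since $\rho_i=1$, we have shown that
$$|q_{2i}(z)-q_{2i}(z')|\le A\ee(|z-z'|+\eta)^\alpha,$$
which gives (i). For (ii), let $q(z)=\inf_{z'}\{q_{2i}(z')+A\ee|z-z'|^\alpha\}$. Then $|q|\le\ee$, $[q]_\alpha\le A\ee$, and $0\le q_{2i}-q\le A\ee^{1+\alpha}$. Put $g(v)=q(z(v))$. If $\big||x|^2-1\big|\le\ee$, then $x$ is within $\ee$ of $x/|x|$, so $|q_{2i}(z(x))-g(x/|x|)|\le2A\ee^{1+\alpha}$. This proves (ii).
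\end{proof}

Hausdorff convergence of compact sets to $B$ does not provide large inscribed balls. The next lemma supplies them.

\begin{lem}\label{inner}
If $K$ is compact, $\cH^n(K)=\kappa_n$, and $K\subset RB$ with $R\le2$, then $\Delta(S_\cR K)$ is bounded by a function of $n$ and $R$ that tends to zero as $R\to1$.
\end{lem}

\begin{proof}
In the notation above, let $F_j(z)$ be the measure of the section of $RB\setminus K_j$ over $z$. A nonempty section of this kind is a $d$-dimensional shell with radii $0\le r_1\le r_2\le2$. Each hyperplane section of the shell has measure at most
$$C_n(r_2^2-r_1^2)^{1/2}\le C_n(r_2^d-r_1^d)^{1/d}.$$
Hence $F_j(z)\le C_n\int_{-2}^2F_{j-1}(z^y)^{1/d}\,dy$. Iterating and using H\"older's inequality, we obtain
$$\sup F_i\le C_n\Big(\int F_0\Big)^{d^{-i}}=C_n\big(\kappa_n(R^n-1)\big)^{d^{-i}}.$$
Thus $r_2^2-r_1^2$ is uniformly small for the sections of $RB\setminus K_i$, and $K_i$ contains a ball centered at $o$ whose radius tends to $1$ as $R\to1$.
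\end{proof}

\section{Universal sequences with superexponential convergence}

We begin with the linear problem.

\begin{lem}\label{blocks}
{\rm(i)} There is a $c_i>0$ such that for all $m$ sufficiently large in terms of $n$, there is a block $\cL_m$ of length $m$ with $\gamma(\cL_m)\le m^{-c_im}$.

{\rm(ii)} If $i=1$, the blocks can be chosen so that $\gamma(\cL_m)\le m^{-(\lambda-o(1))m}$ as $m\to\infty$.

{\rm(iii)} If $i=1$ and $m\ge50$, there is a block $\cL'_m$ of length $m$ that annihilates odd functions and satisfies $\gamma(\cL'_m)\le b_m^{-m/48}$.
\end{lem}

\begin{proof}
(i) Let $F$ be a subspace with $\dim F<i$. Choose unit vectors $u_0,\dots,u_t$ in $F^\perp$ such that $u_{k-1}\cdot u_k$ is the largest zero of the Gegenbauer polynomial of degree $k$ associated with $F^\perp$. Applying \eqref{product} on each section of $\Sn$ parallel to $F^\perp$, we see that
$$P_{F+\R u_t}\cdots P_{F+\R u_0}=P_F$$
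on polynomials of degree at most $t$. By downward induction on $\dim F$, there is a block of length $(t+1)^i$ that acts on these polynomials as $P_{\{o\}}$. It therefore annihilates the harmonics of degrees $1,\dots,t$.

Suppose that $f$ is orthogonal to all polynomials of degree at most $t$. Fix $v\in\Sn$, and let $w$ be random with density proportional to $(1+v\cdot w)^t$. Then $\E f(w)=0$. The variable $|v-w|^2/4$ has a beta distribution with parameters $(n-1)/2$ and $t+(n-1)/2$, so $\E|v-w|^2\le2n/t$. Hence $\|f\|_\infty\le(2n/t)^{\alpha/2}[f]_\alpha$. Applying this to $P_\cR f$ and using Lemma~\ref{reg}(i), we get
$$\|P_\cR f\|_\infty\le A(2n/t)^{\alpha/2}\|f\|_\infty.$$
Now take $t=\lfloor(m/2)^{1/i}\rfloor-1$, follow the annihilating block by $\lfloor m/(4i+2)\rfloor$ copies of $\cR$, and repeat the last subspace until the length is $m$.

(ii) and (iii). Let $1\le l\le m-12$. Choose $u_0,\dots,u_{m-1}$ in a fixed plane so that $u_{j-1}\cdot u_j$ is the largest zero of $G_{2j}$ for $j<l$ and is zero for $j\ge l$. By \eqref{product}, all odd degrees and the degrees $2,\dots,2l-2$ are annihilated. Since $D_{2j}\le b_j^2$, \eqref{zero} shows that this block has
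$$\gamma\le\sum_{j\ge l}b_j\,a_j^{m-l}\le a_l^{m-l-12}\sum_{j\ge1}\frac1{b_j}\le a_l^{m-l-12}.$$
For (ii), take $l=\lceil m/\log m\rceil$. For (iii), take $l=\lceil m/2\rceil$, so that $a_l\le b_m^{-1/12}$ and $m-l-12\ge m/4$.
\end{proof}

\begin{lem}\label{stage}
Let $\cL$ be a block of length $m$ and let $K$ be a compact set of positive volume with $\Delta(K)=\ee$. Then
$$\Delta(S_\cL S_\cR K)\le\big(4\gamma(\cL)+C_in^2m\,\ee^{\alpha/4}\big)\ee.$$
\end{lem}

\begin{proof}
Let $\cH^n(K)=\kappa_n$. As $\Delta$ does not increase, we may assume that $0<C_in^2m\ee^{\alpha/4}<1$. If $C_i$ is large enough, Lemmas~\ref{reg}(ii) and~\ref{linear} then apply and give
$$S_\cL S_\cR K\approx_\delta P_\cL g,\qquad\|g\|_\infty\le\ee,\qquad\delta=\tfrac12C_in^2m\,\ee^{1+\alpha/4}.$$
Since $\|P_\cL g-\bar g\|_\infty\le2\gamma(\cL)\ee$, the result follows from \eqref{volume}.
\end{proof}

\begin{thm}\label{universal}
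Let $1\le i\le n-2$. There are a sequence $(H_m)$ in $\cG(n,i)$ and a $c=c(i)>0$ such that for every compact set $K$ of positive volume,
$$\Delta(S_{H_m}\cdots S_{H_1}K)\le m^{-cm}$$
for all sufficiently large $m$. When $i=1$, one sequence serves for all $c<(n-2)/2$. The same statements hold for the Minkowski-Blaschke symmetrals of every convex body.
\end{thm}

\begin{proof}
Use the blocks of Lemma~\ref{blocks}(i), or those of (ii) if $i=1$. Let $c'=c_i$, or any positive number less than $\lambda$ if $i=1$. Fix a block $\cL_*$ with $\gamma(\cL_*)\le1/16$. By Lemma~\ref{stage}, there is an $\ee_0=\ee_0(n)>0$ such that $S_{\cL_*}S_\cR$ at least halves $\Delta$ whenever $\Delta\le\ee_0$.

Let $\ell_k=\lceil e^{\sqrt k}\rceil$. The $k$th \emph{stage} of the sequence consists of $k$ copies of $(\cR,\cL_*)$ followed by $(\cR,\cL_{\ell_k})$; we start at the first $k$ from which these blocks are defined. Let $M_k$ be the number of terms up to the end of stage $k$, and put $w_k=c'\ell_k\log\ell_k$. Then
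\begin{equation}\label{growth}
\frac{w_{k+1}}{w_k}\to1,\qquad\frac{M_{k+1}}{M_k}\to1,\qquad\sum_{j<k}w_j\sim c'M_k\log M_k.
\end{equation}
For large $k$, we have $\gamma(\cL_{\ell_k})\le e^{-w_k}$. This and \eqref{growth} prove the assertions about Minkowski-Blaschke symmetrization, for each tail of the sequence and any $c<c'$. Proposition~\ref{qual} and Lemma~\ref{inner} now show that $\Delta\to0$ along the Schwarz symmetrals of $K$.

Let $\ee_k$ be the value of $\Delta$ just before the final pair of blocks in stage $k$. We may assume that $\ee_k>0$ for all $k$. For large $k$, we have $\ee_k\le2^{-k}$ and hence $C_in^2\ell_k\ee_k^{\alpha/8}\le1$. Lemma~\ref{stage} gives
$$\ee_{k+1}\le\big(4e^{-w_k}+\ee_k^{\alpha/8}\big)\ee_k.$$
Thus $L_k=\log(1/\ee_k)$ satisfies
$$L_{k+1}\ge L_k+\min\{w_k,\alpha L_k/8\}-\log5.$$
As long as $\alpha L_k/8<w_k$, the sequence $(L_k)$ grows geometrically, whereas $w_{k+1}/w_k\to1$. Therefore $\alpha L_k/8\ge w_k$ for some arbitrarily large $k$. This inequality then persists, because $\alpha(w_k-\log5)/8\ge w_{k+1}-w_k$ for large $k$. By \eqref{growth},
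$$L_k\ge(c'-o(1))M_k\log M_k.$$
Since $\Delta$ does not increase and $M_{k+1}/M_k\to1$, the theorem follows for any $c<c'$.
\end{proof}

\section{Symmetrization about lines in high dimensions}

From now on, $i=1$, so $\mu=\lambda$ and $\alpha=1/16$. Lemma~\ref{stage} is useful only when $\Delta$ is smaller than a negative power of $n$. The next two lemmas reach this range in a bounded number of steps.

\begin{lem}\label{three}
For all $n\ge3$, we have $\Delta_3(n)\le C/n$.
\end{lem}

\begin{proof}
Symmetrize the convex body about any line $u_1$, and dilate so that its largest distance from this line is $1$. Let $w(r)$ be the length of the chord parallel to $u_1$ at distance $r$ from the axis. Then $w$ is concave and nonincreasing on $[0,1]$. Put $\phi(\tau)=w(\sqrt{1-\tau})$. Since $\tau/2\le1-\sqrt{1-\tau}\le\tau$, concavity gives
$$\tfrac12a\,\phi(\tau)\le\phi(a\tau)\le\phi(\tau)\qquad(0\le a,\tau\le1).$$

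Let $u_2\perp u_1$, $|s|\le1$, and $a=1-s^2$. The section by $\{x\cdot u_2=s\}$ has measure
$$v(s)=a^\lambda\int_{\{\zeta\in\R^{n-2}:|\zeta|\le1\}}\phi\big(a(1-|\zeta|^2)\big)\,d\zeta,$$
so $\frac12a^{\lambda+1}\le v(s)/v(0)\le a^\lambda$. Let $K'$ be the symmetral about $u_2$, and let $r(s)$ be the radius of its section at height $s$. With $\nu=1/(n-1)$, we obtain
$$4^{-\nu}a^{1+\nu}\le r(s)^2/r(0)^2\le a^{1-\nu}.$$
Both bounds are within $C/n$ of $a$, and the lower one is at least $a^{3/2}/2$. Let $Q$ be the ellipsoid of revolution about $u_2$, centered at $o$, with axial semiaxis $1$ and equatorial radius $r(0)$. Then
$$\max\big\{1/2,\sqrt{(1-C/n)_+}\big\}\,Q\subset K'\subset\sqrt{1+C/n}\,Q.$$

Finally, choose $u_3$ so that the width of $Q$ in this direction equals the diameter of a ball of the same volume. Then $S_{u_3}Q$ is that ball, and $\Delta(S_{u_3}K')\le C/n$.
\end{proof}

\begin{lem}\label{gain}
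Let $C_0$ be the constant in Lemma~\ref{three}. If $n\ge C$ and $\Delta(K)\le C_0/n$, then
$$\Delta(S_{e_1}S_{e_2}S_{e_1}K)\le C\Delta(K)/n.$$
\end{lem}

\begin{proof}
Let $\cH^n(K)=\kappa_n$ and $\ee=\Delta(K)$, and define $q_0,q_1$ as in the proof of Lemma~\ref{reg}(ii). For $\rho=1-s^2\in[1/2,1]$, put
$$F=F(\rho)=\rho+q_1(s),\qquad X(y)=(\rho-y^2+q_0(y))_+,\qquad X_0(y)=(F-y^2)_+.$$
By \eqref{exact}, $I:=\int X^\lambda\,dy=\int X_0^\lambda\,dy$, which is a constant multiple of $F^{\lambda+1/2}$. Differentiation in $\rho$ gives
$$(\lambda+\tfrac12)I\,(F'-1)=\int\psi(X)\,dy,\qquad\psi(t)=\lambda Ft^{\lambda-1}-(\lambda+\tfrac12)t^\lambda.$$
The same identity with $q_0$ constant shows that $\int\psi(X_0)\,dy=0$.

We have $|X-X_0|\le2\ee$ and $\lambda\ee\le C_0$. For $t$ between $X(y)$ and $X_0(y)$,
$$|\psi'(t)|=\lambda t^{\lambda-2}\big|(\lambda-1)(F-t)-\tfrac32t\big|\le C\lambda(1+\lambda y^2)(F+2\ee-y^2)_+^{\lambda-2}.$$
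Evaluating the beta integrals shows that the right side has integral at most $C\lambda I$. Therefore $|F'-1|\le C\ee$, and so
$$|q_1(s)-q_1(0)|\le C\ee s^2$$
for $s^2\le1/2$. The same bound is trivial for $s^2>1/2$.

Thus $S_{e_2}S_{e_1}K$ lies between the ellipsoids $\{|x|^2\pm C\ee(x\cdot e_2)^2\le R^2\}$, where $R^2=1+q_1(0)$. Their symmetrals about $e_1$ are ellipsoids with semiaxes $R$ and $R(1\pm C\ee)^{-1/(2n-2)}$. Now apply \eqref{volume}.
\end{proof}

\begin{thm}\label{upper}
There are absolute constants $c,C>0$ such that
$$\Delta_N(n)\le\binom{n+N}{N}^{-cN}$$
for all $n\ge3$ and $N\ge C$. The same is true for Minkowski-Blaschke symmetrization.
\end{thm}

\begin{proof}
We claim that for each $p$, a number of steps depending only on $p$ brings every convex body in every dimension to $\Delta\le n^{-p}$. If $n$ exceeds an absolute constant, this follows from Lemmas~\ref{three} and~\ref{gain}. In each of the finitely many remaining dimensions, Lemma~\ref{three} reduces the claim to the compact family of convex bodies of volume $\kappa_n$ contained in a fixed ball. On this family, the continuous functions $\Delta(S_{H_m}\cdots S_{H_1}K)$ from Theorem~\ref{universal} decrease to zero. They do so uniformly, by Dini's theorem, and the claim is proved.

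Since $b_m\ge\max\{n,m\}$, there is an absolute $m_0\ge50$ such that for $m\ge m_0$,
$$4b_m^{-m/48}+C_1n^2m\,b_m^{-m/64}\le b_m^{-m/100},$$
where $C_1$ is the constant in Lemma~\ref{stage} for $i=1$. Suppose that $\Delta\le b_m^{-m}$. By Lemmas~\ref{blocks}(iii) and~\ref{stage}, $300$ applications of $S_{\cL'_m}S_\cR$, requiring $300(m+3)$ steps, give
$$\Delta\le b_m^{-4m}\le b_{2m}^{-2m}.$$
As $b_{m_0}^{m_0}\le n^{2m_0^2}$, the claim allows us to start with $m=m_0$. Summing a geometric series, we reach $\Delta\le b_m^{-m}$ in at most $Cm$ steps whenever $m=2^km_0$. Choose such an $m$ with $N/(2C)\le m\le N/C$ and use $b_m\ge b_N^{m/N}$.

For Minkowski-Blaschke symmetrization, use $\cL'_N$. It annihilates linear functions, so we may translate the body to contain $o$. Its support function then satisfies $\|h-\bar h\|_\infty\le C\sqrt n\,\bar h$, and the resulting symmetral has $\Delta\le C\sqrt n\,b_N^{-N/48}$ for $N\ge C$.
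\end{proof}

\section{Lower bounds}

The following lemma reduces the problem to one about Gegenbauer polynomials. The body constructed in its proof does not depend on the lines.

\begin{lem}\label{reduce}
Let $\mathcal I$ be a set of integers in $[2,T]$, where $T$ is an integer, and let $0<\gamma\le1$. Suppose that for all $x_1,\dots,x_N\in[-1,1]$, there is a $k\in\mathcal I$ with $\prod_j|G_k(x_j)|\ge\gamma$. Then
$$\Delta_N(n)\ge\Big(\frac{c\gamma}{nNT^3b_T}\Big)^5,$$
and the same is true for Minkowski-Blaschke symmetrization.
\end{lem}

\begin{proof}
Put
$$f(v)=\sum_{k\in\mathcal I}G_k(e_1\cdot v),\qquad\tau=\gamma b_T^{-1/2},\qquad\delta=\Big(\frac{c\tau}{nNT^3}\Big)^4,$$
with $c$ small. By Bernstein's inequality, $f$ and its first two derivatives along any great circle are bounded by $T$, $T^2$, and $T^3$, respectively. Hence every planar section of $K=B[\delta f]$ through $o$ has positive curvature, so $K$ is convex.

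Let $\cL=(u_1,\dots,u_N)$ be any block and put $u_0=e_1$. By \eqref{product}, the component of $P_\cL f$ of degree $k\in\mathcal I$ has $L^2$ norm $D_k^{-1/2}\prod_j|G_k(u_{j-1}\cdot u_j)|$. Since $P_\cL f$ has mean zero,
$$\max P_\cL f-\min P_\cL f\ge\|P_\cL f\|_2\ge\tau.$$
Apply Lemma~\ref{linear} with H\"older exponent $1$, $\ee=\delta T$, and $\Lambda=2\delta T^2$. The error is
$$N\beta\le CnNT^3\delta^{5/4}\le\tau\delta/4.$$
The squared radial function of $S_\cL K$ therefore varies by at least $\tau\delta/2$, and $\Delta(S_\cL K)\ge\tau\delta/8$.

For Minkowski-Blaschke symmetrization, use the body with support function $1+\delta f$.
\end{proof}

\begin{lem}\label{zeros}
Fix $n$, let $T$ be sufficiently large, and let $x\in[-1,1]$. Call an even integer $k\in[T,2T]$ exceptional if $|G_k(x)|<T^{-\lambda-2}$. If $n\ne4$, there are at most $C_nT^{9/10}$ exceptional integers. If $n=4$, there is at most one for which $k+1$ is prime.
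\end{lem}

\begin{proof}
In this proof, constants may depend on $n$. By evenness, we may write $x=\cos\theta$ with $0\le\theta\le\pi/2$. If $\theta\le1/(2T)$, Bernstein's inequality gives $G_k(x)\ge1-k^2\theta^2/2\ge1/2$. So assume that $\theta>1/(2T)$, and put $\nu=k+\lambda$.

If $n=4$, then $G_k(\cos\theta)=\sin(\nu\theta)/(\nu\sin\theta)$. For exceptional $k$, the number $\theta/\pi$ is within $CT^{-3}$ of a fraction $a/\nu$ with $0<a<\nu$. Two such fractions with different prime denominators differ by at least $1/(9T^2)$. This settles the case $n=4$, so from now on $\lambda\ne1$.

\emph{Case 1: $\theta\le T^{-1/10}$.} Let $J$ be the Bessel function of order $\lambda-1/2$. The Hilb formula \cite[Theorem~8.21.12]{Sze} states, in our normalization, that uniformly in this range
$$G_k(\cos\theta)=A_{k,\theta}\,(\nu\theta)^{1/2-\lambda}\big(J(\nu\theta)+O(\theta^{1/2}T^{-3/2})\big),$$
where $c\le A_{k,\theta}\le C$. If $k$ is exceptional, then $|J(\nu\theta)|\le C\theta^{1/2}T^{-3/2}$. The positive zeros of $J$ are simple. Together with the standard asymptotics for $J$ and $J'$, this gives
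$$|J(t)|\ge ct^{-1/2}\min\{1,\operatorname{dist}(t,J^{-1}(0))\}\qquad(t\ge1/2).$$
So $\nu\theta$ is within $C\theta/T$ of a zero of $J$. Each zero accounts for at most one $k$, and only $O(T\theta)=O(T^{9/10})$ zeros are relevant.

\emph{Case 2: $\theta>T^{-1/10}$.} Put $\phi=\pi/2-\theta$. By \cite[(4.7.11)]{Sze}, the function $U(t)=(\cos t)^\lambda G_k(\sin t)$ satisfies
$$U''+(\nu^2+V)U=0,\qquad V(t)=\lambda(1-\lambda)\sec^2t.$$
Moreover, $U'(0)=0$ and $|U(0)|\ge cT^{-\lambda}$. Write $U=R\cos\Phi$ and $U'=-\nu R\sin\Phi$, with $\Phi(0)=0$. Then
\begin{equation}\label{prufer}
\Phi'=\nu+\frac V\nu\cos^2\Phi,\qquad\frac{R'}R=\frac V{2\nu}\sin2\Phi.
\end{equation}
Since $\int_0^\phi|V|\le CT^{1/10}$, we have $|R(\phi)|\ge cT^{-\lambda}$. Thus, for exceptional $k$,
\begin{equation}\label{lattice}
\Phi(\phi)\in\pi/2+\pi\Z+O(T^{-2}).
\end{equation}

If $\phi\le T^{-1/10}$, then $\Phi(\phi)=\nu\phi+O(\phi/T)$. In this case \eqref{lattice} forces $\phi\ge1/(2T)$ and places $\nu\phi$ within $O(\phi/T)$ of $\pi/2+\pi\Z$. As in Case~1, there are $O(T\phi)=O(T^{9/10})$ possibilities for $k$.

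Finally, suppose that $\phi>T^{-1/10}$. The number $\omega=\frac12\lambda(1-\lambda)\tan\phi$ is independent of $k$, and $cT^{-1/10}\le|\omega|\le CT^{1/10}$. By \eqref{prufer},
$$\cos2\Phi=\frac{(\sin2\Phi)'}{2\nu}+O\Big(\frac{|V|}{\nu^2}\Big),$$
so integration by parts gives $\int_0^\phi V\cos2\Phi=O(\theta^{-2}/T)$. Hence
\begin{equation}\label{phase}
\Phi(\phi)=\nu\phi+\omega/\nu+O(T^{-9/5}).
\end{equation}

Suppose that three exceptional integers have successive gaps $g_1,g_2\ge T^{7/10}$, with $g=g_1+g_2\le T^{9/10}$. Add the three relations \eqref{phase} with the integer coefficients $g_2,-g,g_1$. The constant and linear terms cancel, and \eqref{lattice} yields
$$\frac{\omega\,g_1g_2g}{\nu_1\nu_2\nu_3}\in\pi\Z+O(gT^{-9/5}).$$
But the left side has absolute value between $cgT^{-17/10}$ and $CT^{-1/5}$, which is impossible for large $T$. Therefore the exceptional integers in any interval of length $T^{9/10}$ can be covered by two intervals of length $T^{7/10}$. Their total number is $O(T^{4/5})$.
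\end{proof}

\begin{thm}\label{lower}
There is an absolute constant $C$ such that
$$\Delta_N(n)\ge\binom{n+N}{N}^{-CN}$$
whenever $N\ge N_0(n)$, and also whenever $n\ge n_0(N)$. The same is true for Minkowski-Blaschke symmetrization.
\end{thm}

\begin{proof}
First fix $n$, let $N$ be large, and put $T=N^{11}$. Let $x_1,\dots,x_N\in[-1,1]$. By Lemma~\ref{zeros}, some even $k\in[T,2T]$ is exceptional for none of the $x_j$. Indeed, $C_nNT^{9/10}=o(T)$, and for $n=4$ the interval $[T+1,2T+1]$ contains more than $N$ primes. Thus Lemma~\ref{reduce} applies with $2T$ in place of $T$ and $\gamma=T^{-(\lambda+2)N}\ge N^{-11nN}$. The other factors in that lemma are polynomial in $N$, so
$$\Delta_N(n)\ge N^{-56nN}\ge b_N^{-112N}$$
for large $N$.

Now fix $N$, and let $\mathcal I=\{4,6,\dots,2N+4\}$. As $n\to\infty$, the polynomial $n^{k/2}G_k(t/\sqrt n)$ converges coefficientwise to the monic Hermite polynomial of degree $k$ for the weight $e^{-t^2/2}$. Schur \cite{Sch} proved that this Hermite polynomial is irreducible over $\mathbb Q$ for each even $k>2$. In particular, no two of the limits with $k\in\mathcal I$ have a common zero.

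It follows from the continuity of the zeros that there is a $c_N\in(0,1)$ with the following property. For large $n$ and each real $x$, we have $|G_k(x)|\ge c_Nn^{-k/2}$ for all but at most one $k\in\mathcal I$. Since $\mathcal I$ has $N+1$ elements, Lemma~\ref{reduce} applies with $T=2N+4$ and $\gamma=(c_Nn^{-N-2})^N$. For large $n$, this gives $\Delta_N(n)\ge n^{-CN^2}$, and $b_N\ge n^{N/2}$ completes the proof.
\end{proof}

\begin{cor}\label{number}
Let $N(n,\ee)$ be the least $N$ for which $\Delta_N(n)\le\ee$. There are absolute constants $c,C>0$ such that for each $n\ge3$ and all sufficiently small $\ee$,
$$\frac{c\log(1/\ee)}{n\log\log(1/\ee)}\le N(n,\ee)\le\frac{C\log(1/\ee)}{n\log\log(1/\ee)},$$
and for each $A\ge1$ and all sufficiently large $n$,
$$c\sqrt A\le N(n,n^{-A})\le C\sqrt A.$$
The same is true for Minkowski-Blaschke symmetrization.
\end{cor}

\begin{proof}
We have $\log b_N\sim n\log N$ as $N\to\infty$ and $\log b_N\sim N\log n$ as $n\to\infty$. Since $\Delta_N(n)$ is nonincreasing in $N$, the result follows from Theorems~\ref{upper} and~\ref{lower}.
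\end{proof}

\section{Open problems}\label{problems}

\begin{prob}
Is the order $m\log m$ of the exponent in Theorem~\ref{universal} optimal, in the worst case, when $2\le i\le n-2$?
\end{prob}

For these $i$, the range of $P_H$ on harmonics of a given degree need not be one dimensional, and we have no substitute for \eqref{product}.

\begin{prob}
Does Theorem~\ref{lower} hold for all $n$ and $N$?
\end{prob}

By Lemma~\ref{reduce}, this would follow from suitable uniform bounds for near coincidences among the zeros of Gegenbauer polynomials.

\begin{prob}
For fixed $n$, does $\log(1/\Delta_N(n))/(N\log N)$ converge to $(n-2)/2$?
\end{prob}

The constant $(n-2)/2$ is the one attained in Theorem~\ref{universal}. The proof of Theorem~\ref{lower} bounds the limit superior by $56n$.

\end{document}
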